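\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\Kn}{\ensuremath{\mathrm{K3}^{[n]}}}
\newcommand{\gravc}{K_0(\operatorname{Var}_\CC)}
\newcommand{\mm}{\tilde{\Lambda}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
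\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\crs}{crs}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}

\title[From L-equivalence to derived equivalence]{From L-equivalence to derived equivalence for hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Meinsma conjectured that $L$-equivalent hyperk\"ahler manifolds are derived equivalent. We prove that any two $L$-equivalent manifolds of \Kn-type are connected by twisted derived equivalences. In the absence of extra Hodge endomorphisms, we obtain an untwisted equivalence for Hilbert schemes and fine moduli spaces of any dimension, for all moduli spaces of sheaves of dimension at most $16$, and for four classical locally complete families.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

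We work over $\CC$, and all hyperk\"ahler manifolds are projective, irreducible and of dimension $2n\geq 4$. Let $\gravc$ be the Grothendieck ring of varieties and $\LL$ the class of the affine line.

\begin{definition}
Smooth projective varieties $X$ and $Y$ are \textit{$L$-equivalent} if some power of $\LL$ annihilates $[X]-[Y]\in\gravc$. They are \textit{$D$-equivalent} if $\Db(X)\simeq\Db(Y)$.
\end{definition}

Kuznetsov and Shinder \cite{KS18} expected $D$-equivalence to imply $L$-equivalence for simply connected varieties. Meinsma \cite{Mei25} showed that this fails for moduli spaces of sheaves on K3 surfaces, and proposed that for hyperk\"ahler manifolds the implication runs the other way.

\begin{conjecture}\cite[Conjecture 1.5]{Mei25}\label{conj: main}
$L$-equivalent hyperk\"ahler manifolds are $D$-equivalent.
\end{conjecture}

He singled out three consequences for $L$-equivalent manifolds $X$ and $Y$ of \Kn-type. The transcendental lattices $T(X)$ and $T(Y)$ should be Hodge isometric. The coarseness, an integer which generalises the order of the obstruction to a universal sheaf, should be the same for both. Finally, if $X$ is a moduli space of sheaves on a K3 surface $S$, then $Y$ should be one too \cite[Question 1.6]{Mei25}.

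The closest earlier results are due to Efimov and Meinsma. By \cite{Efi18}, $L$-equivalent varieties have stably isomorphic integral Hodge structures, and stably isomorphic Hodge structures with endomorphism ring $\Z$ are isomorphic. In \cite{Mei24} this was used to prove the analogue of Conjecture \ref{conj: main} for very general K3 surfaces, with partial extensions to fourfolds and moduli spaces. In \cite{Mei25} the quotient $\disc(T(X))/\crs(X)$ was shown to be an $L$-invariant.

Our first result is that, for manifolds of \Kn-type, the conjecture always holds up to Brauer twists. There is no genericity assumption.

\begin{theorem}[See Theorems \ref{thm: lattices} and \ref{thm: twisted}]\label{thm: intro twisted}
Let $X$ and $Y$ be $L$-equivalent hyperk\"ahler manifolds of \Kn-type.
\begin{itemize}
\item[(i)] There is a Hodge isometry $H^2(X,\Q)\simeq H^2(Y,\Q)$.
\item[(ii)] There are manifolds $X=X_0,\dots,X_k=Y$ of \Kn-type and equivalences $\Db(X_{i-1},\alpha_i)\simeq\Db(X_i,\alpha_i')$ for suitable Brauer classes $\alpha_i,\alpha_i'$.
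\item[(iii)] We have $\crs(X)=\crs(Y)$ and $\disc(T(X))=\disc(T(Y))$.
\end{itemize}
\end{theorem}

Part (i) holds in every deformation type for which $n$ or $b_2$ is odd, hence in all known ones. The same parity condition appears in Taelman's work on $D$-equivalent hyperk\"ahler manifolds \cite{Tae23}. Our second result removes the twists.

\begin{theorem}[See Theorems \ref{thm: lattices} and \ref{thm: untwisted}]\label{thm: intro untwisted}
Let $X$ and $Y$ be $L$-equivalent hyperk\"ahler manifolds of \Kn-type, and assume that the ring of Hodge endomorphisms of $T(X)$ is $\Z$. Then $T(X)$ and $T(Y)$ are Hodge isometric. If $X$ is a moduli space of stable objects on a K3 surface $S$, then $Y$ is a moduli space of stable objects on $S$. Moreover,
\[
\Db(X)\simeq\Db(Y)
\]
in each of the following cases:
\begin{itemize}
\item[(a)] $X$ is a fine moduli space on a K3 surface, for example a Hilbert scheme;
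\item[(b)] $X$ is any moduli space on a K3 surface, and $n\leq 8$ or $n-1$ is prime;
\item[(c)] $X$ has a primitive polarisation of divisibility $2$, and $n\leq 8$ or $n-1$ is prime.
\end{itemize}
\end{theorem}

Case (c) contains the Fano varieties of lines on cubic fourfolds, the Debarre--Voisin fourfolds, the EPW cubes and the Lehn--Lehn--Sorger--van Straten eightfolds, see \cite{Deb22}. The hypothesis on endomorphisms holds for the very general member of every positive-dimensional lattice-polarised family, and for every $X$ such that the rank of $T(X)$ is an odd prime. Outside of (b) and (c) it can be weakened to allow real and complex multiplication, see Definition \ref{def: regular}.

\subsection*{Main ingredients of the proofs}
The basic difficulty is that derived categories of hyperk\"ahler manifolds are governed by the Beauville--Bogomolov--Fujiki form. This form has no meaning for the arbitrary varieties that occur in a relation in $\gravc$. Following \cite{Mei24}, we identify $T(X)_\Q$ with $T(Y)_\Q$ as Hodge structures, so that the two forms differ by an element $\lambda$ of the endomorphism field. We then constrain $\lambda$ in two ways.

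First, the Witt class of the intersection form on middle cohomology is an additive invariant, so there is a Hodge isometry $H^{2n}(X,\Q)\simeq H^{2n}(Y,\Q)$. We evaluate it on classes $\sigma^{n-1}x$, where $\sigma$ is the symplectic form, and deduce by Galois descent that $\lambda$ is a norm. Second, the discriminant group of $H^2(X,\Z)$ is cyclic, whereas every eigenvalue of $\lambda$ is multiple. This forces $\lambda$ to be a unit, one prime at a time.

To pass from isometries to equivalences we use Markman's hyperholomorphic bundles \cite{Mar24}, in the form developed in \cite{KK23,MSYZ24,Zha25}.

\subsection*{Open problems}
We do not prove Conjecture \ref{conj: main} in full. We always assume that $X$ and $Y$ have the same deformation type, and the untwisted equivalence needs hypotheses on the endomorphisms and on the coarseness. The following two cases are not covered by our arguments.

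\begin{question}
Let $S$ be a K3 surface such that $\End(T(S))$ is a non-maximal order. Is every manifold of \Kn-type which is $L$-equivalent to $S^{[n]}$ also $D$-equivalent to it?
\end{question}

\begin{question}
Let $(S,H)$ be a very general K3 surface of degree $30$, and let $(S',H')$ be its non-trivial Fourier--Mukai partner. Are $M_S(0,H,0)$ and $M_{S'}(0,H',0)$ $L$-equivalent?
\end{question}

\section{The Witt group of Hodge structures}

\subsection{Stable isomorphisms}
Our reference here is \cite{Efi18}, from which the next lemma is extracted.

\begin{lemma}\label{lem: stable}
Let $X$ and $Y$ be $L$-equivalent smooth projective varieties. Fix $k\geq0$, and let $H_X$ and $H_Y$ be their $k$-th integral cohomology groups modulo torsion.
\begin{itemize}
\item[(i)] There is a torsion-free integral Hodge structure $W$ such that $H_X\oplus W\simeq H_Y\oplus W$.
\item[(ii)] For every prime $p$ there is a morphism of Hodge structures $j_p\colon H_X\to H_Y$ such that $j_p\otimes\Z_p$ is bijective.
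\end{itemize}
\end{lemma}
\begin{proof}
By \cite[\S3]{Efi18}, the two Hodge structures have the same class in the Grothendieck group defined by direct sums. This is (i). Now tensor all groups of morphisms with $\Z_p$ and pass to the idempotent completion. The endomorphism rings become finite $\Z_p$-algebras, so the Krull--Schmidt theorem holds and $W$ cancels. Thus $\Hom(H_X,H_Y)\otimes\Z_p$ contains an isomorphism. Take for $j_p$ any morphism congruent to it modulo $p$.
\end{proof}

\subsection{The intersection form as an additive invariant}
Consider pairs $(V,b)$, where $V$ is a polarisable rational Hodge structure of weight $0$ and $b\colon V\otimes V\to\Q$ is a non-degenerate symmetric morphism of Hodge structures. Let $\mathcal{W}$ be the Witt group of such pairs. The underlying category is semi-simple, so the usual Witt theory applies \cite{QSS79}. In particular, $V$ is Witt equivalent to $I^\perp/I$ for every isotropic Hodge substructure $I$. Moreover, $V$ is the orthogonal sum of a hyperbolic pair $I\oplus I^*$ and an anisotropic pair, and the latter is determined by the Witt class.

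Every object is self-dual, so $I$ is determined by the Hodge structure $I\oplus I^*$. Hence two pairs with the same Witt class and isomorphic underlying Hodge structures are Hodge isometric.

The proof of the next statement refines the additivity of the signature; compare the cobordism-valued invariant of \cite{BSY10}.

\begin{lemma}\label{lem: middle}
If $X$ and $Y$ are $L$-equivalent smooth projective varieties of dimension $2n$, then there is an isomorphism of Hodge structures $\Phi\colon H^{2n}(X,\Q)\to H^{2n}(Y,\Q)$ which preserves the intersection forms.
\end{lemma}
\begin{proof}
For a connected smooth projective variety $V$, let $w(V)\in\mathcal{W}$ be the class of $H^{2m}(V,\Q(m))$ if $\dim V=2m$, and put $w(V)=0$ if $\dim V$ is odd. We use the following observation. Suppose that a pair is a direct sum $V_0\oplus\dots\oplus V_k$, that $V_i\perp V_j$ for $i+j<k$, and that $V_i$ pairs perfectly with $V_{k-i}$. Then its class is that of $V_{k/2}$ if $k$ is even, and is zero if $k$ is odd. To see this, take $I=\bigoplus_{i<k/2}V_i$.

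Let $P\to Z$ be the projectivisation of a vector bundle of rank $r$, with relative hyperplane class $h$. The summands $h^iH^*(Z)$, for $0\leq i\leq r-1$, show that $w(P)=w(Z)$ for odd $r$ and $w(P)=0$ for even $r$.

Let $V'\to V$ be the blow-up along a smooth subvariety $Z$ of codimension $r$, with exceptional divisor $\epsilon\colon P\hookrightarrow V'$. The orthogonal complement of $H^*(V)$ in $H^*(V')$ is the sum of the $\epsilon_*(h^iH^*(Z))$ for $0\leq i\leq r-2$, and
\[
\int_{V'}\epsilon_*(h^ix)\,\epsilon_*(h^jy)=-\int_Ph^{i+j+1}xy.
\]
So $w(V')-w(V)$ is $0$ for odd $r$ and $-w(Z)$ for even $r$. In both cases $w(V')-w(P)=w(V)-w(Z)$. By Bittner's presentation \cite{Bit04}, $w$ extends to a group homomorphism $\gravc\to\mathcal{W}$.

Since $w(\PP^1\times V)=0$ for all $V$, we have $w(\LL x)=-w(x)$ for all $x\in\gravc$. Therefore $w(X)=w(Y)$. The underlying Hodge structures are isomorphic by Lemma \ref{lem: stable}, and the claim follows.
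\end{proof}

\subsection{Hodge structures of K3-type}\label{sec: K3 type}
For an even lattice $L$ we write $A_L=L^*/L$ and $\disc(L)=|A_L|$. The divisibility $\dv(x)$ of $x\in L$ is the non-negative generator of the ideal $x\cdot L$.

Let $X$ be a hyperk\"ahler manifold with symplectic form $\sigma$, Beauville--Bogomolov--Fujiki form $q_X$ and Picard rank $\rho$. Put $T=T(X)$. We write $T^\sharp=T^\sharp(X)$ for the image of $H^2(X,\Z)$ under the orthogonal projection to $T_\Q$. Then
\[
T\subset T^\sharp\subset T^*,
\]
and $T^\sharp/T$ is the gluing group $G(X)$ of \cite{Mei25}. Since $T$ is primitive, the projection maps $H^2(X,\Z)^*$ onto $T^*$. Hence
\begin{equation}\label{eq: quotient}
T^*/T^\sharp\ \text{ is a quotient of }\ A_{H^2(X,\Z)}.
\end{equation}

We recall Zarhin's results \cite{Zar83}. The algebra $E=\End(T_\Q)$ of Hodge endomorphisms is a totally real field or a CM field, and the adjoint of $b\in E$ is its complex conjugate $\bar b$. Let $F\subset E$ be the maximal totally real subfield. For an embedding $\tau\colon E\to\CC$, let $T_\tau\subset T_\CC$ be the corresponding eigenspace. It has dimension $m=\dim_ET_\Q$. Let $\iota$ be the embedding with $\sigma\in T_\iota$. The complex points of the Hodge group of $T_\Q$ are as follows.
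\begin{itemize}
\item If $E$ is totally real, they form the group $\prod_\tau\operatorname{SO}(T_\tau)$. In this case $m\geq3$ \cite[Lemma 3.2]{vG08}.
\item If $E$ is CM, they form the group $\prod_{\{\tau,\bar\tau\}}\operatorname{GL}(T_\tau)$, where $T_{\bar\tau}$ is dual to $T_\tau$.
\end{itemize}
In both cases $\dim_FT_\Q\geq2$.

\begin{lemma}\label{lem: Hodge group}
The complexified Hodge group acts transitively on the non-zero isotropic vectors of $T_\iota$. Every vector of $T_\CC$ fixed by the stabiliser of $\sigma$ lies in $\CC\sigma+\CC\bar\sigma$.
\end{lemma}
\begin{proof}
The first claim is clear for $\operatorname{GL}_m$, and follows from Witt's theorem for $\operatorname{SO}_m$ with $m\geq3$. For the second, the stabiliser contains all factors other than the one indexed by $\iota$, so a fixed vector lies in $T_\iota+T_{\bar\iota}$. In the orthogonal case, the Eichler transvections along $\sigma$ have fixed space $\CC\sigma$ in $T_\iota$. In the linear case there is nothing left to prove if $m=1$. If $m\geq 2$, the stabiliser of $\sigma$ in $\operatorname{GL}(T_\iota)$ fixes only the multiples of $\sigma$, and no non-zero linear form.
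\end{proof}

\begin{definition}\label{def: regular}
We call $X$ \textit{Hodge regular} if $\End(T(X))$ is the full ring of integers $\mathcal{O}_E$, and $E$ is totally real, imaginary quadratic, or of odd class number.
\end{definition}

In particular, $X$ is Hodge regular if $\End(T(X))=\Z$.

\section{Transcendental lattices of L-equivalent manifolds}

This section proves the lattice-theoretic half of our results. It is not specific to manifolds of \Kn-type.

\begin{theorem}\label{thm: lattices}
Let $X$ and $Y$ be deformation equivalent, $L$-equivalent hyperk\"ahler manifolds of dimension $2n$.
\begin{itemize}
\item[(i)] If $n$ or $b_2(X)$ is odd, then $H^2(X,\Q)$ and $H^2(Y,\Q)$ are Hodge isometric.
\item[(ii)] If $A_{H^2(X,\Z)}$ is cyclic, then $\disc(T(X))=\disc(T(Y))$.
\item[(iii)] If both hypotheses hold and $X$ is Hodge regular, then there is a Hodge isometry $g\colon T(X)\to T(Y)$. If $\End(T(X))=\Z$, then $g(T^\sharp(X))=T^\sharp(Y)$.
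\end{itemize}
\end{theorem}

Both hypotheses hold for manifolds of \Kn-type, of generalised Kummer type and of OG10-type.

For the rest of the section, $X$ and $Y$ are as in the theorem, and $E,F,\iota,m$ refer to $X$. By Lemma \ref{lem: stable}, the Picard ranks agree and there exists an isomorphism of Hodge structures $g\colon T(X)_\Q\to T(Y)_\Q$. For any such $g$ there is a unique $\lambda_g\in E^\times$ with
\[
q_Y(gx,gy)=q_X(\lambda_gx,y).
\]
It is self-adjoint, so $\lambda_g\in F^\times$, and evaluating on $(\sigma,\bar\sigma)$ gives $\iota(\lambda_g)>0$. For $b\in E^\times$ we have $\lambda_{gb}=b\bar b\lambda_g$. Put
\[
\mathcal{N}\coloneqq\{b\bar b\mid b\in E^\times\}\subset F^\times.
\]
This subgroup contains all squares of $F^\times$.

\begin{lemma}\label{lem: norm}
If $n$ or $b_2(X)$ is odd, then $\lambda_g\in\mathcal{N}$.
\end{lemma}
\begin{proof}
Write $\lambda=\lambda_g$, and identify the rational transcendental lattices by $g$, so that $\sigma$ is a symplectic class on both manifolds. The Fujiki constants of $X$ and $Y$ agree. Hence there are non-zero constants $C_0,C_1$ such that on both manifolds
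\begin{equation}\label{eq: Fujiki}
\begin{aligned}
\int\sigma^n\bar\sigma^n&=C_0\,q(\sigma,\bar\sigma)^n,\\
\int\sigma^{n-1}\bar\sigma^{n-1}xy&=C_1\,q(\sigma,\bar\sigma)^{n-1}q(x,y)\qquad\text{for }x,y\in H^{1,1}.
\end{aligned}
\end{equation}
In particular, multiplication by $\sigma^{n-1}$ is injective on $H^2$. It maps $H^{1,1}$ onto $H^{2n-1,1}$, because it is induced by an isomorphism $\Omega^1\simeq\Omega^{2n-1}$.

Let $\Phi$ be as in Lemma \ref{lem: middle}. Define $a\in\CC^\times$ and $\varphi\colon H^{1,1}(X)\to H^{1,1}(Y)$ by
\[
\Phi(\sigma^n)=a\sigma^n,\qquad \Phi(\sigma^{n-1}x)=\sigma^{n-1}\varphi(x).
\]
Since $\Phi$ is a real isometry and $q_Y(\sigma,\bar\sigma)=\iota(\lambda)q_X(\sigma,\bar\sigma)$, we get from \eqref{eq: Fujiki}
\begin{equation}\label{eq: isometry}
a\bar a\,\iota(\lambda)^n=1,\qquad q_X(x,\bar y)=\iota(\lambda)^{n-1}q_Y\big(\varphi(x),\overline{\varphi(y)}\big).
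\end{equation}
Let $\Hg$ be the group of complex points of the Hodge group of $H^*(X,\Q)\oplus H^*(Y,\Q)$. It preserves cup products, commutes with $g$ and $\Phi$, fixes both N\'eron--Severi groups pointwise, and surjects onto the group described in \S\ref{sec: K3 type}. The group $\Aut(\CC)$, acting on coefficients, also preserves cup products and commutes with $g$ and $\Phi$.

\textit{Step 1: $n$ is odd.} Let $\theta\in\Aut(\CC/\iota(E))$. Then $\theta\sigma$ is a non-zero isotropic vector of $T_\iota$, so $\theta\sigma=h\sigma$ for some $h\in\Hg$ by Lemma \ref{lem: Hodge group}. Applying $\theta$ and $h$ to the equation $\Phi(\sigma^n)=a\sigma^n$ gives $\theta(a)=a$. Thus $a\in\iota(E)$, and $\lambda^n\in\mathcal{N}$ by \eqref{eq: isometry}. This settles the case of odd $n$. From now on $n$ is even and $b_2$ is odd.

\textit{Step 2: the N\'eron--Severi group.} Let $x\in\NS(X)_\Q$. The stabiliser of $\sigma$ in $\Hg$ fixes $\sigma^{n-1}\varphi(x)$, so it fixes $\varphi(x)$. As $\varphi(x)$ has type $(1,1)$, Lemma \ref{lem: Hodge group} shows that $\varphi(x)\in\NS(Y)_\CC$. For $\theta$ and $h$ as in Step 1,
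\[
(h\sigma)^{n-1}\varphi(x)=\Phi\big((h\sigma)^{n-1}x\big)=(h\sigma)^{n-1}\theta(\varphi(x)).
\]
So $\varphi(x)\in\NS(Y)\otimes\iota(E)$. Taking Gram determinants in \eqref{eq: isometry}, we find
\[
\det\NS(X)\equiv\lambda^\rho\det\NS(Y)\pmod{\mathcal{N}}.
\]
Modulo rational squares, the product $\det\NS\cdot\det T$ is the determinant of $H^2$, which is the same for $X$ and $Y$. The determinants of $T(X)_\Q$ and $T(Y)_\Q$ differ by $\nu\coloneqq\det(\lambda\mid T_\Q)$. Therefore
\begin{equation}\label{eq: determinant}
\nu\lambda^\rho\in\mathcal{N}.
\end{equation}

If $E$ is CM, then $\nu=\Nm_{F/\Q}(\lambda)^{2m}$ is a square. The rank of $T$ is even, so $\rho$ is odd and we are done. Suppose that $E$ is totally real of degree $e$, so that $\mathcal{N}=(E^\times)^2$ and $\nu=\Nm(\lambda)^m$. The norm of the element in \eqref{eq: determinant} is $\Nm(\lambda)^{me+\rho}=\Nm(\lambda)^{b_2}$. Hence $\Nm(\lambda)$ and $\nu$ are rational squares. If $\rho$ is odd, we are again done.

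\textit{Step 3: $E$ is totally real and $\rho$ is even.} Now $me=b_2-\rho$ is odd, so $e$ is odd. For $\tau\neq\iota$ we have $T_\tau\subset H^{1,1}(X)$. The map $\varphi\colon T_\tau\to H^2(Y,\CC)$ is equivariant for the stabiliser of $\sigma$, and hence for $\operatorname{SO}(T_\tau)$. By Schur's lemma it is multiplication by a scalar $a_\tau$. By equivariance under $\Hg$,
\[
\Phi(s^{n-1}x)=a_\tau s^{n-1}x
\]
for all $x\in T_\tau$ and all non-zero isotropic $s\in T_\iota$. This set of pairs $(s,x)$ is stable under $\Aut(\CC/\iota(E)\tau(E))$. So $a_\tau$ lies in the real field $\iota(E)\tau(E)$, and \eqref{eq: isometry} gives
\[
a_\tau^2\,\iota(\lambda)^{n-1}\tau(\lambda)=1.
\]
Thus $\iota(\lambda)\tau(\lambda)$ is a square in $\iota(E)\tau(E)$ for every $\tau$, trivially so for $\tau=\iota$. Every field factor of $E\otimes_\Q E$ is the image of some $\iota\otimes\tau$, so $\lambda\otimes\lambda$ is a square in $E\otimes_\Q E$. Its norm to $E\otimes1$ is $\lambda^e\Nm(\lambda)$, which is therefore a square in $E$. Since $e$ is odd and $\Nm(\lambda)$ is a square, $\lambda$ is a square.
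\end{proof}

Let $j_p\colon H^2(X,\Z)\to H^2(Y,\Z)$ be as in Lemma \ref{lem: stable}. It respects the decompositions $\NS_\Q\oplus T_\Q$. So after tensoring with $\Z_p$ it identifies $T(X)$ with $T(Y)$, and $T^\sharp(X)$ with $T^\sharp(Y)$. We also write $j_p$ for its restriction to $T(X)_\Q$.

\begin{lemma}\label{lem: unit}
If $A_{H^2(X,\Z)}$ is cyclic, then $\lambda_{j_p}$ is a unit at every prime of $F$ above $p$.
\end{lemma}
\begin{proof}
Put $\lambda=\lambda_{j_p}$. Let $K$ be a finite extension of $\Q_p$ which splits $F$, and let $\mathcal{O}$ be its ring of integers. Consider the two $\mathcal{O}$-lattices
\[
M=T(X)^*\otimes\mathcal{O},\qquad M'=j_p^{-1}\big(T(Y)^*\otimes\mathcal{O}\big)=\lambda^{-1}M.
\]
By \eqref{eq: quotient}, both contain $T^\sharp(X)\otimes\mathcal{O}$ with cyclic quotient. Hence $M/(M\cap M')$ and $M'/(M\cap M')$ are cyclic $\mathcal{O}$-modules, and so are all their submodules.

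Let $\mu\in K$ be an eigenvalue of $\lambda$, with eigenspace $V$. Then $\dim V\geq\dim_FT_\Q\geq2$ and $M'\cap V=\mu^{-1}(M\cap V)$. If $\mu$ has negative valuation, then
\[
(\mathcal{O}/\mu^{-1}\mathcal{O})^{\dim V}\simeq(M\cap V)/(M'\cap V)
\]
is a non-cyclic submodule of $M/(M\cap M')$, which is impossible. Positive valuation is excluded by exchanging $M$ and $M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: lattices}]
(i) By Lemma \ref{lem: norm} we have $\lambda_g=b\bar b$ for some $b\in E^\times$, so $gb^{-1}$ is a Hodge isometry $T(X)_\Q\to T(Y)_\Q$. The quadratic spaces $H^2(X,\Q)$ and $H^2(Y,\Q)$ are isometric, so it extends by Witt's theorem.

(ii) Up to a $p$-adic unit, $\disc(T(Y))/\disc(T(X))$ is the determinant of $\lambda_{j_p}$. By Lemma \ref{lem: unit} this ratio is a unit at every prime, so it equals $1$.

(iii) The group $\mathfrak{a}=\Hom(T(X),T(Y))$ is a projective $\mathcal{O}_E$-module of rank one. Applying $\Hom(T(X),-)$ to Lemma \ref{lem: stable}(i) gives $\mathcal{O}_E\oplus P\simeq\mathfrak{a}\oplus P$ for a finitely generated projective module $P$. Taking determinants shows that $\mathfrak{a}$ is free. Let $g$ be a generator.

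For each $p$ we have $j_p=g\mu_p$ on $T(X)$, with $\mu_p\in\mathcal{O}_E$. Since $j_p\otimes\Z_p$ is bijective, so are $g\otimes\Z_p$ and $\mu_p\otimes\Z_p$. Hence $g$ is an isomorphism of integral Hodge structures. By Lemma \ref{lem: unit}, $\lambda_g=\lambda_{j_p}/(\mu_p\bar\mu_p)$ is a unit at all primes. By Lemma \ref{lem: norm}, $\lambda_g=b\bar b$ for some $b\in E^\times$.

We claim that $b$ can be chosen in $\mathcal{O}_E^\times$. If $E$ is totally real, this is automatic. If $E$ is imaginary quadratic, then $\lambda_g=1$. Suppose that $E$ has odd class number $h$. Since $b\bar b$ is a unit, $(b)=\mathfrak{b}\bar{\mathfrak{b}}^{-1}$ for an ideal $\mathfrak{b}$. Write $\mathfrak{b}^h=(z)$. Then $u=b^h\bar zz^{-1}\lambda_g^{(1-h)/2}$ is a unit with $u\bar u=\lambda_g$. This proves the claim, and $gb^{-1}$ is the required Hodge isometry.

If $\End(T(X))=\Z$, then $g$ is itself an isometry and $\mu_p$ is an integer prime to $p$. So $g$, like $j_p$, identifies $T^\sharp(X)\otimes\Z_p$ with $T^\sharp(Y)\otimes\Z_p$ for every $p$.
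\end{proof}

\section{Derived equivalences from isometries}

From now on all hyperk\"ahler manifolds are of \Kn-type. Their second cohomology is isometric to $\Lambda=\Lambda_0\oplus\Z\delta$, where $\Lambda_0$ is the K3 lattice and $\delta^2=2-2n$. We write $U$ for the hyperbolic plane, and use two standard results.
\begin{itemize}
\item \textit{Eichler's criterion} \cite[Proposition 3.3]{GHS09}. Let $L$ be an even lattice containing $U^{\oplus2}$. Two primitive vectors with the same square and the same class $x/\dv(x)\in A_L$ are related by an isometry acting trivially on $A_L$.
\item \textit{Nikulin's extension theorem} \cite[Theorems 1.14.2 and 1.14.4]{Nik80}. An isometry between primitive non-degenerate sublattices of two isometric even unimodular lattices extends to the ambient lattices, provided that one of the orthogonal complements contains $U$.
\end{itemize}

\subsection{Coarseness and Brauer classes}
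Let $\mm_X\supset H^2(X,\Z)$ be the Markman--Mukai lattice \cite[\S9]{Mar11}. It is even and unimodular, and $H^2(X,\Z)^\perp$ is generated by a vector $v$ of square $2n-2$. Put $N(X)=T(X)^\perp\subset\mm_X$. The \textit{coarseness} $c=\crs(X)$ is the divisibility of $v$ in $N(X)$. By \cite[Theorem 3.4]{Mei25} we have $|G(X)|=\disc(T(X))/c$, that is,
\begin{equation}\label{eq: coarseness}
c=[T^*:T^\sharp].
\end{equation}

We attach three classes to $X$. The first two change sign with $v$.
\begin{itemize}
\item Choose $y\in\mm_X$ with $y\cdot v=1$. Its projection to $H^2(X,\Q)$ defines a generator $\xi_X$ of $A_{H^2(X,\Z)}\simeq\Z/(2n-2)$. For a Hilbert scheme it is $\pm\delta/(2n-2)$.
\item Choose $t\in T^*$ with $t+v/c\in\mm_X$. Its class $\gamma_X\in A_T$ has order $c$ and square $-(2n-2)/c^2\in\Q/2\Z$.
\item We have $\Br(X)=H^2(X,\Q)/(H^2(X,\Z)+\NS(X)_\Q)$, and we write $[B]$ for the class of $B\in H^2(X,\Q)$. Put $\beta_X\coloneqq(n-1)[\xi_X]\in\Br(X)$. Then $2\beta_X=0$.
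\end{itemize}

\begin{lemma}\label{lem: classes}
Let $c=\crs(X)$.
\begin{itemize}
\item[(i)] The class $\gamma_X$ generates $(T^\sharp)^*/T\subset A_T$.
\item[(ii)] We have $\beta_X=0$ if and only if $c\mid n-1$.
\item[(iii)] If $\NS(X)=\Z h$, then $h$ has divisibility $(2n-2)/c$ in $H^2(X,\Z)$.
\end{itemize}
\end{lemma}
\begin{proof}
For $x\in H^2(X,\Z)$ we have $t\cdot x=(t+v/c)\cdot x\in\Z$, so $t\in(T^\sharp)^*$. The group $(T^\sharp)^*/T$ has order $c$ by \eqref{eq: coarseness}, which proves (i). Projection identifies $\Br(X)$ with $T_\Q/T^\sharp$, and the image of $A_{H^2(X,\Z)}$ with $T^*/T^\sharp$. So $[\xi_X]$ has order $c$, which proves (ii). In case (iii), the kernel of $A_{H^2(X,\Z)}\to\Br(X)$ is generated by $h/\dv(h)$ and has order $\dv(h)$.
\end{proof}

We call an isometry $\pi\colon H^2(X,\Z)\to H^2(Y,\Z)$ \textit{admissible} if $\pi(\xi_X)=\pm\xi_Y$. This is equivalent to asking that it extend to the Markman--Mukai lattices. By \cite[Theorems 1.3 and 9.8]{Mar11}, parallel transport operators are exactly the orientation-preserving admissible isometries, and $X$ and $Y$ are birational if and only if there is an admissible Hodge isometry. If $\pi$ is admissible, then one of $\pm\pi$ preserves orientation. We also use the word admissible for markings by $\Lambda$, with $\xi=\delta/(2n-2)$, and after adding a summand $U$.

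\subsection{Hyperholomorphic bundles}
We write elements of $\hat H(X)\coloneqq H^2(X,\Z)\oplus U$ as triples $(r,\ell,s)$ with $\ell\in H^2(X,\Z)$ and square $\ell^2-2rs$. Put $f=(0,0,1)$. For $b\in H^2(X,\Q)$ define
\[
\exp_b(r,\ell,s)=\big(r,\ \ell+rb,\ s+b\cdot\ell+rb^2/2\big),\qquad \eta(r,\ell,s)=(s,\ell,r).
\]
The isometry $\eta$ is admissible, and so is $\exp_b$ for integral $b$.

Let $\psi\colon\hat H(X)\to\hat H(Y)$ be an isometry with $\psi(f)\cdot f\neq0$. Every $x\in H^2(X,\Q)$ has a unique lift $(0,x,*)$ whose image has the form $(0,y,*)$. The rule $x\mapsto y$ is an isometry
\[
F_\psi\colon H^2(X,\Q)\to H^2(Y,\Q).
\]
It does not change if $\psi$ is composed with some $\exp_b$ on either side.

Let $r\geq2$, and let $S$ be a K3 surface whose Picard group is generated by an ample class $H$ of square $2r$. The moduli space $M=M_S(r,H,1)$ is a K3 surface, and there is a universal vector bundle on $M\times S$. Its cohomological Fourier--Mukai transform, extended by $\delta\mapsto\delta$, is an admissible isometry $\psi_0\colon\hat H(M^{[n]})\to\hat H(S^{[n]})$. We have $\psi_0(f)=(r,H,1)$, and we write $\psi_0^{-1}(f)=(r,H',*)$.

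\begin{theorem}\cite{Mar24,KK23,MSYZ24}\label{thm: input}
Let $X$ and $Y$ be of \Kn-type.
\begin{itemize}
\item[(i)] Let $\pi_1\colon H^2(M^{[n]},\Z)\to H^2(X,\Z)$ and $\pi_2\colon H^2(S^{[n]},\Z)\to H^2(Y,\Z)$ be parallel transport operators. If $\pi_2F_{\psi_0}\pi_1^{-1}$ is a Hodge isometry, then
\[
\Db\big(X,[\pi_1(H')/r]+\beta_X\big)\simeq\Db\big(Y,[\pi_2(H)/r]+\beta_Y\big).
\]
\item[(ii)] If a birational map $X\dashrightarrow Y$ identifies $\alpha\in\Br(X)$ with $\alpha'\in\Br(Y)$, then $\Db(X,\alpha)\simeq\Db(Y,\alpha')$.
\end{itemize}
\end{theorem}

The formulation of (i) is that of \cite[Theorem 3.2 and \S3.4]{Zha25}, and (ii) is \cite[Theorem 0.3]{MSYZ24}. The next lemma is a variant of the criterion in \cite[\S3.5]{Zha25}. Here and below, $\dv(\ell)$ is computed in the full second cohomology lattice.

\begin{lemma}\label{lem: one step}
Let $\psi\colon\hat H(X)\to\hat H(Y)$ be an admissible isometry, and write $\psi(f)=(r,\ell,s)$ and $\psi^{-1}(f)=(r,\ell',s')$. Assume that $r\geq2$, that $\gcd(r,\dv(\ell))=1$, and that $F_\psi$ is a Hodge isometry. Then, for one choice of sign,
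\[
\Db\big(X,\pm[\ell'/r]+\beta_X\big)\simeq\Db\big(Y,[\ell/r]+\beta_Y\big).
\]
\end{lemma}
\begin{proof}
Fix an admissible marking of $Y$ and isotropic vectors $e_1,f_1\in\Lambda_0$ with $e_1\cdot f_1=1$. Write $\ell=xe_1+yf_1+\ell''$ with $\ell''\perp e_1,f_1$. Adding a multiple of $rf_1$ makes $y$ non-zero. Since $\gcd(r,\dv(\ell))=1$, adding a multiple of $re_1$ then makes $x$ prime to $\gcd(y,\dv(\ell''))$. So $\ell$ is congruent modulo $r$ to a vector of divisibility one.

The square of this vector is divisible by $2r$, as $\ell^2=2rs$. By Eichler's criterion we may change the admissible marking so that it becomes $e_1+rkf_1$ for some $k\in\Z$. Put $h=e_1+rf_1$. Then $h=\ell+rb$ for some $b\in H^2(Y,\Z)$, and $\exp_b\psi(f)=(r,h,1)$.

There is an admissible isometry $\pi_2\colon H^2(S^{[n]},\Z)\to H^2(Y,\Z)$ with $\pi_2(H)=h$. After composing, if necessary, with the reflection in a vector of square $2$ orthogonal to $h$, it is a parallel transport operator. The admissible isometry $\psi^{-1}\exp_{-b}(\pi_2\oplus\id_U)\psi_0$ sends $f$ to $f$. It therefore sends $(1,0,0)$ to $\exp_a(1,0,0)$ for some $a\in H^2(X,\Z)$, so that
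\[
\psi^{-1}\exp_{-b}(\pi_2\oplus\id_U)\psi_0=\exp_a(\pi_1\oplus\id_U)
\]
for an admissible isometry $\pi_1$. It follows that $\pi_2F_{\psi_0}\pi_1^{-1}=F_\psi$. Evaluating on $\psi_0^{-1}(f)$ gives $\ell'=\pi_1(H')+ra$. Now apply Theorem \ref{thm: input}(i) to $\pi_2$ and whichever of $\pm\pi_1$ is a parallel transport operator.
\end{proof}

We now remove the numerical condition. Twisted Hodge structures on $\hat H(X)$ enter the subject through \cite{Bec23}. For fourfolds, case (b) below is essentially contained in \cite{KK23}.

\begin{proposition}\label{prop: lifting}
Let $X$ and $Z$ be of \Kn-type, and let $B\in H^2(X,\Q)$ satisfy $2[B]=0$. Let $\psi\colon\hat H(X)\to\hat H(Z)$ be an admissible isometry with $\psi(\exp_B\sigma_X)\in\CC\sigma_Z$. Assume that either
\begin{itemize}
\item[(a)] $Z$ has Picard rank at least $2$, or
\item[(b)] $B=0$ and $\NS(Z)=\Z h$, where $\dv(h)$ is a power of $2$.
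\end{itemize}
Then $\Db(X,[B]+\beta_X)\simeq\Db(Z,\beta_Z)$.
\end{proposition}
\begin{proof}
Write $w=\psi(f)=(r,\ell,s)$ and $\psi^{-1}(f)=(r,\ell',s')$. These vectors are orthogonal to $\sigma_Z$ and $\exp_B\sigma_X$, respectively. So $\ell\in\NS(Z)$ and $\ell'-rB\in\NS(X)_\Q$. If $r\neq0$, then $F_\psi(\sigma_X)\in\CC\sigma_Z$. By Lemma \ref{lem: one step}, it suffices to arrange that
\begin{equation}\label{eq: good}
r\geq2\quad\text{and}\quad\gcd(r,\dv(\ell))=1.
\end{equation}
We may compose $\psi$ with any admissible isometry of $\hat H(Z)$ preserving $\CC\sigma_Z$, such as $-\id$, $\eta$, or $\exp_b$ with $b\in\NS(Z)$. Since $f$ has divisibility one, we always have
\begin{equation}\label{eq: primitive}
\gcd(r,\dv(\ell),s)=1.
\end{equation}

(a) Using $\eta$, preceded by some $\exp_b$ if $r=s=0$, we may assume $r\neq0$. We can then vary $\ell$ freely in its class modulo $r\NS(Z)$, keeping $r$ fixed.

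Let $p$ be a prime dividing $2n-2$ but not $r$. The vectors whose divisibility is a multiple of $p$ form a line in $H^2(Z,\Z)/p$, whereas $\NS(Z)/p$ is a subspace of dimension at least $2$. By the Chinese remainder theorem we may assume that no such $p$ divides $\dv(\ell)$. This persists if we vary $\ell$ modulo $D\NS(Z)$, where $D=r(2n-2)$.

A prime not dividing $D$ divides $\dv(\ell)$ only if it divides all coordinates of $\ell$ in a basis of $\NS(Z)$. Choose the first coordinate to be non-zero. Choose the second to be prime to those prime factors of the first which do not divide $D$. Then every prime factor of $\dv(\ell)$ divides $r$, so $\gcd(s,\dv(\ell))=1$ by \eqref{eq: primitive}. The possible choices of $\ell$ are Zariski dense in $\NS(Z)_\Q$, so we can also ensure $|s|=|\ell^2/2r|\geq2$. Applying $\pm\eta$ gives \eqref{eq: good}.

(b) Write $h^2=2d$ and $\ell=kh$, so that $rs=k^2d$. Since $B=0$, the vector $\psi(1,0,0)$ lies in $\Z h\oplus U$, and it pairs to $-1$ with $w$. Hence $\gcd(r,2dk,s)=1$, and therefore $\gcd(r,s)=1$. We may assume $r,s\geq0$. If $k=0$, then $w$ is $f$ or $\eta(f)$. Otherwise we can write
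\[
r=a^2r_0,\qquad s=b^2s_0,\qquad k=ab,\qquad d=r_0s_0.
\]

Identify $(x,yh,z)$ with the matrix $Q=\left(\begin{smallmatrix}x&dy\\ dy&dz\end{smallmatrix}\right)$. The group $\Gamma_0(d)$ acts on $\Z h\oplus U$ by the isometries $Q\mapsto AQA^t$. On the discriminant group $\Z/2d$, the matrix $A$ acts by $1+2A_{12}A_{21}$, which is trivial. So this action extends by the identity on $T(Z)$ to an action on $\hat H(Z)$, which is trivial on the discriminant group.

The vector $w$ corresponds to $r_0\mathbf{x}\mathbf{x}^t$ with $\mathbf{x}=(a,bs_0)^t$ primitive. We have $\gcd(bs_0,d)=s_0$ and $\gcd(s_0,d/s_0)=1$. By the classification of the cusps of $\Gamma_0(d)$, the vector $\mathbf{x}$ is equivalent to $(1,s_0)^t$. So we may assume $w=(r_0,h,s_0)$. Using $\eta$, we may also assume that $r_0$ is odd. If $r_0>1$, then \eqref{eq: good} holds. If $r_0=1$, then $\eta\exp_{-h}(w)=f$.

It remains to treat the case $\psi(f)=f$. Then $\psi$ induces on $f^\perp/\Z f$ an admissible Hodge isometry $H^2(X,\Z)\simeq H^2(Z,\Z)$, so $X$ and $Z$ are birational. A birational map induces a parallel transport operator, and hence identifies $\beta_X$ with $\beta_Z$. We conclude by Theorem \ref{thm: input}(ii).
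\end{proof}

\section{Derived equivalences of L-equivalent manifolds}

We begin with the unconditional statement. Together with Theorem \ref{thm: lattices}, it gives Theorem \ref{thm: intro twisted}.

\begin{theorem}\label{thm: twisted}
Let $X$ and $Y$ be $L$-equivalent manifolds of \Kn-type. Then $\crs(X)=\crs(Y)$, and $X$ and $Y$ are connected by a chain of twisted derived equivalences between manifolds of \Kn-type.
\end{theorem}

The idea of factoring a rational Hodge isometry into reflections is taken from the work of Buskin and Huybrechts on K3 surfaces, see \cite{Huy19}, and from \cite{Mar24} in higher dimension. We include a proof of the factorisation that we need.

\begin{lemma}\label{lem: generation}
The group $O(\Lambda_\Q)$ is generated by the admissible isometries of $\Lambda$ and the reflections $R_u$ in vectors $u\in\Lambda$ with $\dv(u)=1$ and $u^2\geq4$.
\end{lemma}
\begin{proof}
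Let $\mathcal{G}$ be the subgroup they generate. A primitive non-isotropic vector of $\Lambda_0$ has the form $e_1\pm rf_1$ with $r\geq 1$, in a suitable hyperbolic plane. The reflection in $e_1+rf_1$ lies in $\mathcal{G}$; for $r=1$ it is admissible. The product of the reflections in $e_1+rf_1$ and $e_1-rf_1$ is $-\id$ on the plane, so it is admissible. By the Cartan--Dieudonn\'e theorem, $\mathcal{G}$ contains the stabiliser of $\delta$ in $O(\Lambda_\Q)$. It remains to show that the orbit $\mathcal{G}\delta$ contains every $x\in\Lambda_\Q$ with $x^2=\delta^2$.

By Eichler's criterion, $\delta'=\delta+(2n-2)e_1$ lies in $\mathcal{G}\delta$, so $\mathcal{G}$ also contains the stabiliser of $\delta'$. The vector $\delta-\delta'$ is isotropic and orthogonal to $\delta'$. By Witt's theorem, $\mathcal{G}\delta$ therefore contains $\delta'+y$ for every non-zero isotropic $y\in\Lambda_\Q$ orthogonal to $\delta'$. The product
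\[
(\delta'+y)\cdot\delta=\delta^2-(2n-2)\,y\cdot e_1
\]
takes every rational value, even if we require $\delta'+y\neq\pm\delta$. The stabiliser of $\delta$ is transitive on the vectors $x\neq\pm\delta$ with $x^2=\delta^2$ and a given value of $x\cdot\delta$. Since also $-\id\in\mathcal{G}$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: twisted}]
The maps $j_p$ show that $[T^\sharp:T]$ is the same for $X$ and $Y$. By Theorem \ref{thm: lattices}(ii), so is $[T^*:T]$. Hence the coarsenesses agree by \eqref{eq: coarseness}.

Choose admissible markings of $X$ and $Y$, and view the Hodge isometry of Theorem \ref{thm: lattices}(i) as an element of $O(\Lambda_\Q)$. The set of vectors in Lemma \ref{lem: generation} is stable under integral isometries. So this element can be written as $\pi R_{u_k}\cdots R_{u_1}$ with $\pi$ admissible. By the surjectivity of the period map, there are admissibly marked manifolds $X_i$ with periods $R_{u_i}\cdots R_{u_1}(\sigma_X)$, where $X_0=X$. Each carries a rational $(1,1)$-class of positive square, so it is projective \cite{Huy99}.

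For $u=u_i$ with $u^2=2r$, consider $\psi=\eta\exp_u\eta\colon\hat H(X_{i-1})\to\hat H(X_i)$. We have
\[
\psi(f)=(r,u,1),\qquad \psi(0,x,s)=(u\cdot x+rs,\ x+su,\ s).
\]
Thus $F_\psi(x)=x-\frac{u\cdot x}{r}u=R_u(x)$, which is a Hodge isometry. Lemma \ref{lem: one step} gives a twisted derived equivalence between $X_{i-1}$ and $X_i$. Finally, $\pi$ shows that $X_k$ is birational to $Y$, so Theorem \ref{thm: input}(ii) provides the last link.
\end{proof}

By a \textit{moduli space on a K3 surface $S$} we mean a moduli space $M(v)$ of Bridgeland stable objects, for a primitive Mukai vector $v$ and a generic stability condition. This includes the usual moduli spaces of stable sheaves. Its Markman--Mukai lattice is $\tilde H(S,\Z)\supset v^\perp$, and every hyperk\"ahler manifold birational to it is again a moduli space on $S$ \cite{BM14}.

\begin{theorem}\label{thm: untwisted}
Let $X$ and $Y$ be $L$-equivalent manifolds of \Kn-type, with $X$ Hodge regular. Put $c=\crs(X)$ and $c_0=\gcd(c,n-1)$.
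\begin{itemize}
\item[(i)] If $X$ is a moduli space on a K3 surface $S$, then so is $Y$.
\item[(ii)] Assume either that $c_0=1$, or that $\End(T(X))=\Z$ and every integer $k$ prime to $c_0$ satisfies
\begin{equation}\label{eq: signs}
c_0^2\mid(k^2-1)(n-1)\implies k\equiv\pm1\pmod{c_0}.
\end{equation}
Then $\Db(X)\simeq\Db(Y)$ in each of the following cases:
\begin{itemize}
\item[(a)] $X$ is a moduli space on a K3 surface;
\item[(b)] $c\mid n-1$, and either $X$ has Picard rank at least $2$ or $(2n-2)/c$ is a power of $2$.
\end{itemize}
\end{itemize}
\end{theorem}
\begin{proof}
Let $g\colon T(X)\to T(Y)$ be the Hodge isometry of Theorem \ref{thm: lattices}(iii). Let $v\in\mm_X$ and $v'\in\mm_Y$ generate the complements of the second cohomology. We have $\crs(Y)=c$ by Theorem \ref{thm: twisted}.

(i) The lattice $N(X)$ is $U\oplus\NS(S)$. By Nikulin's theorem, $g$ extends to a Hodge isometry $\tilde H(S,\Z)\simeq\mm_Y$, which we use to regard $v'$ as a Mukai vector on $S$. Then $Y$ is birational to $M(v')$, and so it is a moduli space on $S$.

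(ii) We first claim that, after possibly replacing $v'$ by $-v'$,
\begin{equation}\label{eq: gamma}
g\Big(\frac{c}{c_0}\gamma_X\Big)=\frac{c}{c_0}\gamma_Y.
\end{equation}
Both sides have order $c_0$, so this is clear if $c_0=1$. Otherwise $\End(T(X))=\Z$, so $g$ identifies $T^\sharp(X)$ with $T^\sharp(Y)$. By Lemma \ref{lem: classes}(i) we have $g(\gamma_X)=k\gamma_Y$ for some $k$ prime to $c$. Both sides of \eqref{eq: gamma} have square $-(2n-2)/c_0^2$ in $\Q/2\Z$, so $c_0^2$ divides $(k^2-1)(n-1)$. The claim now follows from \eqref{eq: signs}.

(a) As in (i), regard $v$ and $v'$ as elements of $N=N(X)\subset\tilde H(S,\Z)$. Equation \eqref{eq: gamma} says that $v/c_0=v'/c_0$ in $A_N$. Add a further hyperbolic plane $U\ni f$, and consider
\[
\tilde v=v+(n-1)f,\qquad \tilde v'=v'+(n-1)f\qquad\text{in } N\oplus U.
\]
These vectors are primitive, of square $2n-2$ and divisibility $c_0$, and they define the same class in the discriminant group.

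We have $N\oplus U\simeq U^{\oplus2}\oplus\NS(S)$, and an isometry of $U^{\oplus2}$ moves $\tilde v$ to a vector $v_0\in N$. By Eichler's criterion, $\tilde v'$ can also be moved to $v_0$ by an isometry acting trivially on $A_N$. Extending by the identity on $T(S)$, we get isometries $\chi,\chi'$ of $\tilde H(S,\Z)\oplus U$ which fix $\sigma_S$ and satisfy $\chi(\tilde v)=\chi'(\tilde v')=v_0$. Let $Z=M(v_0)$. It has Picard rank at least $2$.

Choose $y\in\tilde H(S,\Z)$ with $y\cdot v=1$, and put $x=(n-1)y$. Define $\exp_x$ on $\tilde H(S,\Z)\oplus U$ by the same formula as before. Then $\exp_x(v)=\tilde v$. So $\chi\exp_x$ sends $v$ to $v_0$, and restricts to an admissible isometry
\[
\psi\colon\hat H(X)\to\hat H(Z).
\]
Let $-B$ be the projection of $x$ to $H^2(X,\Q)$. Then $[B]=\beta_X$. Since $x+B\in\Q v$ is orthogonal to $\sigma_S$, we have $\psi(\exp_B\sigma_S)=\sigma_S$. Proposition \ref{prop: lifting}(a) gives
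\[
\Db(X)=\Db(X,2\beta_X)\simeq\Db(Z,\beta_Z).
\]
The same argument with $v'$ and $\chi'$ gives $\Db(Y)\simeq\Db(Z,\beta_Z)$.

(b) Here $c_0=c$, so $g(\gamma_X)=\gamma_Y$. The saturation of $T(X)\oplus\Z v$ in $\mm_X$ is obtained by adjoining $t+v/c$, where $t$ represents $\gamma_X$, and similarly for $Y$. So $g$ and $v\mapsto v'$ define an isometry of the two saturations. Their orthogonal complements in $\mm_X\oplus U$ and $\mm_Y\oplus U$ contain $U$, so this isometry extends by Nikulin's theorem. Restricting to $v^\perp$ gives an admissible isometry $\hat H(X)\to\hat H(Y)$ which extends $g$. By Lemma \ref{lem: classes}(iii), Proposition \ref{prop: lifting} applies with $B=0$ and $Z=Y$. It gives $\Db(X,\beta_X)\simeq\Db(Y,\beta_Y)$, and both Brauer classes vanish by Lemma \ref{lem: classes}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: intro untwisted}]
The first two assertions are Theorem \ref{thm: lattices}(iii) and Theorem \ref{thm: untwisted}(i). A fine moduli space has coarseness $1$ \cite[\S2.3]{Mei25}, which gives case (a).

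Suppose that $n\leq8$ or that $n-1$ is prime. Then either $c_0\in\{1,2,3,4,6\}$, or $c_0=n-1$ is prime. In the first situation the only units modulo $c_0$ are $\pm1$. In the second, the hypothesis in \eqref{eq: signs} says that $k^2\equiv1$ modulo the prime $c_0$. So \eqref{eq: signs} holds, which gives case (b).

In case (c), let $h$ be the polarisation. Then $h/2$ is the unique element of order $2$ in $A_{H^2(X,\Z)}$, namely $(n-1)\xi_X$. Hence $\beta_X=0$, and $c\mid n-1$ by Lemma \ref{lem: classes}(ii). If $X$ has Picard rank $1$, then $(2n-2)/c=2$ by Lemma \ref{lem: classes}(iii). So Theorem \ref{thm: untwisted}(ii)(b) applies.
\end{proof}

\begin{remark}
The construction in case (a) of Theorem \ref{thm: untwisted}(ii) uses only the class $v/c_0$, whereas $L$-equivalence preserves $c$ itself. This accounts for the counterexamples of \cite{Mei25}. On a K3 surface of Picard rank $1$ and degree $2n-2$, the vectors $(0,H,1-n)$ and $(0,H,0)$ both have $c_0=n-1$ and $v/c_0=H/(n-1)$ in $A_N$, so we recover the derived equivalence of the two moduli spaces from \cite{ADM16}. Their coarsenesses are $n-1$ and $2n-2$.
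\end{remark}

\begin{thebibliography}{MSYZ24}

\bibitem[ADM16]{ADM16} N.~Addington, W.~Donovan and C.~Meachan, \textit{Moduli spaces of torsion sheaves on K3 surfaces and derived equivalences}, J. Lond. Math. Soc. 93 (2016).

\bibitem[Bec23]{Bec23} T.~Beckmann, \textit{Derived categories of hyper-K\"ahler manifolds: extended Mukai vector and integral structure}, Compos. Math. 159 (2023).

\bibitem[Bit04]{Bit04} F.~Bittner, \textit{The universal Euler characteristic for varieties of characteristic zero}, Compos. Math. 140 (2004).

\bibitem[BM14]{BM14} A.~Bayer and E.~Macr\`i, \textit{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014).

\bibitem[BSY10]{BSY10} J.-P.~Brasselet, J.~Sch\"urmann and S.~Yokura, \textit{Hirzebruch classes and motivic Chern classes for singular spaces}, J. Topol. Anal. 2 (2010).

\bibitem[Deb22]{Deb22} O.~Debarre, \textit{Hyper-K\"ahler manifolds}, Milan J. Math. 90 (2022).

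\bibitem[Efi18]{Efi18} A.~I.~Efimov, \textit{Some remarks on L-equivalence of algebraic varieties}, Selecta Math. 24 (2018).

\bibitem[GHS09]{GHS09} V.~Gritsenko, K.~Hulek and G.~K.~Sankaran, \textit{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra 322 (2009).

\bibitem[Huy99]{Huy99} D.~Huybrechts, \textit{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. 135 (1999); erratum, Invent. Math. 152 (2003).

\bibitem[Huy19]{Huy19} D.~Huybrechts, \textit{Motives of isogenous K3 surfaces}, Comment. Math. Helv. 94 (2019).

\bibitem[KK23]{KK23} G.~Kapustka and M.~Kapustka, \textit{Constructions of derived equivalent hyper-K\"ahler fourfolds}, arXiv:2312.14543.

\bibitem[KS18]{KS18} A.~Kuznetsov and E.~Shinder, \textit{Grothendieck ring of varieties, D- and L-equivalence, and families of quadrics}, Selecta Math. 24 (2018).

\bibitem[Mar11]{Mar11} E.~Markman, \textit{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer Proc. Math. 8 (2011).

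\bibitem[Mar24]{Mar24} E.~Markman, \textit{Rational Hodge isometries of hyper-K\"ahler varieties of $K3^{[n]}$ type are algebraic}, Compos. Math. 160 (2024).

\bibitem[Mei24]{Mei24} R.~Meinsma, \textit{On L-equivalence for K3 surfaces and hyperk\"ahler manifolds}, preprint (2024).

\bibitem[Mei25]{Mei25} R.~Meinsma, \textit{Counterexamples to the Kuznetsov--Shinder L-equivalence conjecture}, arXiv:2503.21511.

\bibitem[MSYZ24]{MSYZ24} D.~Maulik, J.~Shen, Q.~Yin and R.~Zhang, \textit{The $D$-equivalence conjecture for hyper-K\"ahler varieties via hyperholomorphic bundles}, arXiv:2408.14775.

\bibitem[Nik80]{Nik80} V.~V.~Nikulin, \textit{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).

\bibitem[QSS79]{QSS79} H.-G.~Quebbemann, W.~Scharlau and M.~Schulte, \textit{Quadratic and Hermitian forms in additive and abelian categories}, J. Algebra 59 (1979).

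\bibitem[Tae23]{Tae23} L.~Taelman, \textit{Derived equivalences of hyperk\"ahler varieties}, Geom. Topol. 27 (2023).

\bibitem[vG08]{vG08} B.~van Geemen, \textit{Real multiplication on K3 surfaces and Kuga--Satake varieties}, Michigan Math. J. 56 (2008).

\bibitem[Zar83]{Zar83} Yu.~G.~Zarhin, \textit{Hodge groups of K3 surfaces}, J. Reine Angew. Math. 341 (1983).

\bibitem[Zha25]{Zha25} R.~Zhang, \textit{A twisted derived category of hyper-K\"ahler varieties of $K3^{[n]}$-type}, arXiv:2502.02143.

\end{thebibliography}
\end{document}
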